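\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtext}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Pseudotwistors, Hopf 2-cocycles and self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the twisting theorem of L\'opez Pe\~na, Panaite and Van Oystaeyen. For an algebra $(A,\mu,u)$ in a preadditive monoidal category, an invertible normalized morphism $T$ is a pseudotwistor as soon as $\mu\circ T$ is associative, and every algebra structure with unit $u$ arises in this way. On a finite dimensional algebra, every bijective pseudotwistor is induced by a 2-cocycle on a bialgebra. Our main result decides, for $A$ self-injective, when the bialgebra can be chosen to be a Hopf algebra: this happens if and only if $A^T$ is self-injective and corresponding tensor powers of the dual bimodules of $A$ and $A^T$ have equal dimensions. In particular, over any field, any two Frobenius algebras of the same dimension are Hopf 2-cocycle twists of each other.
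\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudotwistor} for an algebra $(A,\mu,u)$ in a monoidal category is a morphism $T:A\ot A\to A\ot A$ subject to certain relations with two auxiliary morphisms. The notion is due to L\'opez Pe\~na, Panaite and Van Oystaeyen \cite{lpvo}, whose main theorem says that $A^T=(A,\mu\circ T,u)$ is again an algebra. The hypotheses were later relaxed by Panaite and Van Oystaeyen \cite{pvo}, who introduced \emph{weak pseudotwistors} and the resulting relation of \emph{twist equivalence}. Both theorems give sufficient conditions only, and \cite{pvo} contains a nonunital algebra for which the converse fails.

A much older way of changing a multiplication is to let a bialgebra $H$ coact on $A$ and to use a 2-cocycle on $H$. Every such cocycle induces a pseudotwistor, and pseudotwistors are presented in \cite{lpvo} as analogues of Hopf 2-cocycles; see also \cite{psvo}. Three questions arise. Which morphisms are pseudotwistors? Which algebras do they produce? Which of them actually come from a 2-cocycle on a Hopf algebra?

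The first two questions have simple answers. For a unital algebra in a preadditive category, $T$ is a weak pseudotwistor exactly when $\mu\circ T$ is associative, and every algebra structure with the same unit is afforded by an invertible pseudotwistor (Theorem \ref{converse}). Thus the dimension is the only invariant of twist equivalence for unital algebras over a field. If $A$ is finite dimensional, every bijective pseudotwistor is moreover induced by a 2-cocycle on a \emph{bialgebra} (Theorem \ref{bialg}). We regard this last statement as a complement to the theorem of Tambara \cite{tambara} (see also \cite{aem}) that the comodules over the universal bialgebra coacting on $A$ form, for $\dim A>1$, a monoidal category independent of $A$.

The third question is harder, because an antipode creates obstructions. We show that a 2-cocycle on a Hopf algebra preserves self-injectivity and the dimensions of the tensor powers of the dual bimodule. Our main result (Theorem \ref{main}) is that for self-injective algebras there is no other obstruction, over any field and in every dimension. Consequently every Frobenius algebra of dimension $n$ is a Hopf 2-cocycle twist of $k^n$, and so are certain algebras which are not Frobenius. For algebras that are not self-injective we obtain necessary conditions only; we do not classify these up to Hopf 2-cocycle twist.

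The closest earlier result we know is due to Brannan, Elzinga, Harris and Yamashita \cite[Section 3]{behy}, who obtain every \emph{semisimple} complex algebra of dimension $n$ from $\mathbb{C}^n$ by a cocycle coming from a finite abelian group. In the graded setting, Raedschelders and Van den Bergh \cite{rvdb} compare the universal Hopf algebras of Koszul Artin--Schelter regular algebras, and cocycle twists of such algebras are studied in \cite{hnu}. As in \cite{rvdb}, we work with a rigid monoidal category given by generators and relations. We compare two of its representations by an induction of the kind used for Reedy categories. The main step is an analogue of the Euler sequences of noncommutative symmetric algebras \cite{vdb}, \cite{cn}; related algebras built from Frobenius algebras appear in \cite{pt}. This step needs $\dim A\geq 4$, and a separate argument, valid for all Frobenius algebras, covers the remaining dimensions.

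\section{Preliminaries}

We fix a field $k$ and put $D=\Hom_k(-,k)$. Algebras are associative and unital, monoidal categories are strict, and monoidal functors are strong. The identity of an object $V$ is also written $V$, and composition is often written by juxtaposition. On $A\ot A\ot A$ we use the notation $\mu_{12}=\mu\ot A$, $\mu_{23}=A\ot\mu$, $T_{12}=T\ot A$, $T_{23}=A\ot T$.

Let $(A,\mu,u)$ be an algebra in a monoidal category. We call $T:A\ot A\to A\ot A$ \dtext{normalized} if $T(u\ot A)=u\ot A$ and $T(A\ot u)=A\ot u$. A normalized $T$ is a \dtext{pseudotwistor} if there are endomorphisms $\tilde T_1,\tilde T_2$ of $A^{\ot 3}$, its companions, with
\begin{equation}\label{ps}
\mu_{23}\tilde T_1T_{12}=T\mu_{23},\qquad
\mu_{12}\tilde T_2T_{23}=T\mu_{12},\qquad
\tilde T_1T_{12}T_{23}=\tilde T_2T_{23}T_{12}.
\end{equation}
An arbitrary $T$ is a \dtext{weak pseudotwistor} if there is an endomorphism $\mathcal T$ of $A^{\ot 3}$, its weak companion, with
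\begin{equation}\label{weak}
\mu_{23}\mathcal T=T(A\ot\mu T),\qquad \mu_{12}\mathcal T=T(\mu T\ot A).
\end{equation}

\begin{theorem}[{\cite[Proposition 6.1]{lpvo}, \cite[Theorem 2.3]{pvo}}]\label{old}
If $T$ is a pseudotwistor or a weak pseudotwistor, then $\mu T$ is associative.
\end{theorem}

Following \cite{pvo}, $B$ is \dtext{twist equivalent} to $A$ if $B\cong A^T$ for an invertible weak pseudotwistor $T$ having an invertible weak companion.

By a \dtext{2-cocycle} on a bialgebra $H$ we always mean a convolution invertible map $\sigma:H\ot H\to k$ with $\sigma(1,x)=\sigma(x,1)=\eps(x)$ and
\[
\sigma(x_1,y_1)\sigma(x_2y_2,z)=\sigma(y_1,z_1)\sigma(x,y_2z_2).
\]
If $A$ is a left $H$-comodule algebra, then
\begin{equation}\label{induced}
T(a\ot b)=\sigma(a_{(-1)},b_{(-1)})\,a_{(0)}\ot b_{(0)}
\end{equation}
is a bijective pseudotwistor \cite[Examples 6.3]{lpvo}, which we say is \dtext{induced} by $\sigma$. If $H$ is a Hopf algebra, any algebra isomorphic to $A^T$ is called a \dtext{Hopf twist} of $A$.

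We will need the following standard form of Tannaka reconstruction.

\begin{theorem}[\cite{js}, {\cite[Section 9.4]{majid}}]\label{tannaka}
Let $F$ be a monoidal functor from a small monoidal category $\W$ to finite dimensional vector spaces. There is a bialgebra $H=\mathrm{coend}(F)$ such that $F$ lifts to a monoidal functor into left $H$-comodules and the following holds for each $m\geq1$. Letting functionals act as in \eqref{induced} gives an anti-isomorphism from the convolution algebra $(H^{\ot m})^*$ onto the algebra of endomorphisms of $F(w_1)\ot\dots\ot F(w_m)$ natural in $w_1,\dots,w_m$. If all objects of $\W$ have left and right duals, $H$ is a Hopf algebra with bijective antipode.
\end{theorem}

Finally, let $A$ be a finite dimensional algebra. It is self-injective if and only if $DA$ is projective (on either side), and it is Frobenius if $DA\cong A$ as right modules. If $A$ is self-injective, the Nakayama functor $\nu=D\Hom_A(-,A)\cong-\ot_ADA$ is an autoequivalence of the category of finite dimensional right modules, so it permutes the indecomposable projectives. For any finite dimensional $A$ we put
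\[
d_0(A)=\dim A,\qquad d_r(A)=\dim\,(DA\ot_A\dots\ot_ADA)\quad(r\geq 1\text{ factors}).
\]

\section{Pseudotwistors and associative products}

We begin by showing that, in the presence of a unit and of subtraction, companions can be written down explicitly.

\begin{theorem}\label{converse}
Let $(A,\mu,u)$ be an algebra in a preadditive monoidal category with biadditive tensor product, and let $T:A\ot A\to A\ot A$ be a morphism.

\noindent\textbf{(i)} $T$ is a weak pseudotwistor if and only if $\mu T$ is associative.

\noindent\textbf{(ii)} If $T$ is normalized and invertible, then $T$ is a pseudotwistor if and only if $\mu T$ is associative. In this case the companions and the weak companion can be chosen invertible.

\noindent\textbf{(iii)} Every algebra structure $(A,\mu',u)$ is of the form $A^T$ for an invertible pseudotwistor, namely $T=\id+(A\ot u)(\mu'-\mu)$.
\end{theorem}

\begin{proof}
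For morphisms $x,y:Z\to A\ot A$ with $\mu x=\mu y$, put
\[
s(x,y)=x\ot u+u\ot y-u\ot\mu x\ot u:Z\to A^{\ot3}.
\]
Then $\mu_{23}s(x,y)=x$, $\mu_{12}s(x,y)=y$ and $s(x,y)z=s(xz,yz)$. The morphism $P=s(\mu_{23},\mu_{12})$ satisfies $\mu_{23}(\id-P)=\mu_{12}(\id-P)=0$ and
\begin{equation}\label{fix}
P(A\ot A\ot u)=A\ot A\ot u,\qquad P(u\ot A\ot A)=u\ot A\ot A.
\end{equation}

(i) One implication is Theorem \ref{old}. If $\mu'=\mu T$ is associative, then
\[
\mathcal T=s(T\mu'_{23},T\mu'_{12})+\id-P
\]
is defined and satisfies \eqref{weak}.

(ii) Assume that $\mu'=\mu T$ is associative; it has unit $u$. Define $s'$ and $P'$ from $\mu'$ as above, and put $\mathcal T'=s'(T^{-1}\mu_{23},T^{-1}\mu_{12})+\id-P'$. By \eqref{fix}, $\id-P$ annihilates every morphism $s'(x,y)$, in particular $P'$. Therefore
\[
\mathcal T\mathcal T'=s(T\mu'_{23}\mathcal T',T\mu'_{12}\mathcal T')+(\id-P)\mathcal T'
=s(\mu_{23},\mu_{12})+\id-P=\id,
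\]
and $\mathcal T'\mathcal T=\id$ by symmetry. As in \cite[Remark 2.4]{pvo}, the morphisms $\tilde T_1=\mathcal TT_{23}^{-1}T_{12}^{-1}$ and $\tilde T_2=\mathcal TT_{12}^{-1}T_{23}^{-1}$ satisfy \eqref{ps}. The converse is Theorem \ref{old}.

(iii) The morphism $\mu'-\mu$ vanishes on $u\ot A$ and on $A\ot u$. Hence $T$ is normalized and $(T-\id)^2=0$, so $T$ is invertible. Since $\mu T=\mu'$, part (ii) applies.
\end{proof}

\begin{corollary}\label{dim}
Two unital $k$-algebras are twist equivalent if and only if they have the same dimension.
\end{corollary}

\begin{proof}
Algebras of the same dimension are related by a linear bijection preserving the unit. Now use (iii) and (ii). The converse is clear.
\end{proof}

Over a field one can also dispense with invertibility.

\begin{proposition}
Let $A$ be a $k$-algebra and $T$ a normalized linear map. Put $x=T(A\ot\mu T)$ and $y=T(\mu T\ot A)$. Then $T$ is a pseudotwistor if and only if $\mu T$ is associative and
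\begin{align*}
\Ker T_{12}&\subseteq\Ker T\mu_{23},& \Ker T_{23}&\subseteq\Ker T\mu_{12},\\
\Ker T_{23}T_{12}&\subseteq\Ker x,& \Ker T_{12}T_{23}&\subseteq\Ker y.
\end{align*}
\end{proposition}

\begin{proof}
The relations \eqref{ps} give the first two inclusions. They also give $x=\mu_{23}\tilde T_2T_{23}T_{12}$ and $y=\mu_{12}\tilde T_1T_{12}T_{23}$, hence the other two.

Conversely, write $T\mu_{23}=gT_{12}$ with $g:A^{\ot3}\to A^{\ot 2}$ linear. Then $x=gT_{12}T_{23}$, so $s(x,y)$ vanishes on $\Ker T_{12}T_{23}$. Define $\tilde T_1$ on $\im T_{12}T_{23}$ by $\tilde T_1T_{12}T_{23}=s(x,y)$, and on a complement by $z\mapsto g(z)\ot1$. Then $\mu_{23}\tilde T_1=g$, which gives the first relation in \eqref{ps}. The symmetric construction gives $\tilde T_2$ satisfying the second relation and $\tilde T_2T_{23}T_{12}=s(x,y)$.
\end{proof}

\begin{remark}
Theorem \ref{converse}(i) fails without a unit, by \cite[Remark 2.6]{pvo}. It also fails in the category of sets. For the monoid $(\mathbb N,+)$ and the flip $T$, a weak companion would send $(0,1,0)$ to a triple $(p,q,r)$ with $p=1$ and $p+q=0$.
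\end{remark}

\section{Pseudotwistors and 2-cocycles on bialgebras}

From now on $A$ is finite dimensional, $T$ is a bijective pseudotwistor for $A$, and $B=A^T$. We set up a construction of cocycles that will serve both for bialgebras and for Hopf algebras.

Let $I$ be either $\{0,1\}$ or $\Z$. Consider the 2-category with two objects $\circ,\bullet$ freely generated by 1-cells $j\in I$, going from $\circ$ to $\bullet$ for $j$ even and from $\bullet$ to $\circ$ for $j$ odd, and by 2-cells
\[
\eta_j:\emptyset\to(j,j+1),\qquad \eps_j:(j+1,j)\to\emptyset\qquad(j,j+1\in I),
\]
subject to the two zigzag identities of an adjunction. A \dtext{word} is a sequence $w=(j_1,\dots,j_m)$ in $I$ in which $j_1$ is even and parities alternate. It is \dtext{closed} if $m$ is even. The closed words are the objects of the monoidal category $\W_I$ of endomorphisms of $\circ$. In $\W_\Z$ the word $w$ has the left and right duals $(j_m\pm1,\dots,j_1\pm1)$.

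We call $p$ an \dtext{ascent} of $w$ if $j_{p+1}=j_p+1$, and a \dtext{descent} if $j_{p+1}=j_p-1$. Let $w_p$ be obtained from $w$ by deleting $j_p$ and $j_{p+1}$. For $|p-q|\geq2$, let $w_{pq}$ be obtained by deleting both pairs. An ascent gives a morphism $c_p:w_p\to w$ inserting an $\eta_j$, and a descent gives a morphism $e_p:w\to w_p$ applying an $\eps_j$. These generate $\W_I$. Numbering positions always as in $w$, we have
\begin{equation}\label{rel}
\begin{gathered}
c_pc_q=c_qc_p,\quad e_pe_q=e_qe_p,\quad e_qc_p=c_pe_q\qquad\text{if }|p-q|\geq2,\\
e_qc_p=\id\qquad\text{if }|p-q|=1.
\end{gathered}
\end{equation}

Suppose we are given finite dimensional right $A$-modules $X_j$ ($j\in I$ even) and left $A$-modules $X_j$ ($j\in I$ odd), together with bimodule maps
\begin{align*}
\eta_j&:k\to X_j\ot_AX_{j+1},&\eps_j&:X_{j+1}\ot X_j\to A&&(j\text{ even}),\\
\eta_j&:A\to X_j\ot X_{j+1},&\eps_j&:X_{j+1}\ot_AX_j\to k&&(j\text{ odd}),
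\end{align*}
satisfying the zigzag identities, with $X_0=X_1=A$, $\eta_0=u$ and $\eps_0=\mu$. For $I=\{0,1\}$ these last conditions supply all the data; the case $I=\Z$ is treated in the next section. Put
\[
F_A(w)=X_{j_1}X_{j_2}\cdots X_{j_m},
\]
where juxtaposition means the tensor product over $A$ or over $k$, as appropriate. This defines a monoidal functor $F_A$ on $\W_I$. The word $a=(0,1)$ is an algebra in $\W_I$, and $F_A$ sends it to the algebra $A$. We define $F_B$ in the same way.

\begin{lemma}\label{cocycle}
Assume that there is a natural isomorphism $\theta:F_B\to F_A$, not required to be monoidal, with
\begin{equation}\label{start}
\theta_\emptyset=\id,\qquad\theta_a=\id,\qquad\theta_{aa}=T.
\end{equation}
Then $T$ is induced by a 2-cocycle on $H=\mathrm{coend}(F_A)$.
\end{lemma}

\begin{proof}
By Theorem \ref{tannaka}, $A=F_A(a)$ is an $H$-comodule algebra. The automorphisms $J_{v,w}=\theta_{vw}(\theta_v^{-1}\ot\theta_w^{-1})$ of $F_A(v)\ot F_A(w)$ are natural in $v$ and $w$, so they are given by an invertible $\sigma\in(H\ot H)^*$. We have $J_{\emptyset,w}=J_{w,\emptyset}=\id$ and
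\[
J_{tv,w}(J_{t,v}\ot\id)=\theta_{tvw}(\theta_t^{-1}\ot\theta_v^{-1}\ot\theta_w^{-1})=J_{t,vw}(\id\ot J_{v,w}).
\]
Hence $\sigma$ is a 2-cocycle, and $J_{a,a}=T$.
\end{proof}

For a functor $F$ from $\W_I$ to vector spaces and a closed word $w$, the relations \eqref{rel} give two complexes
\begin{gather}
\bigoplus_{q\geq p+2}F(w_{pq})\longrightarrow\bigoplus_pF(w_p)\xrightarrow{\ C_w\ }F(w),\label{up}\\
F(w)\xrightarrow{\ E_w\ }\bigoplus_pF(w_p)\longrightarrow\bigoplus_{q\geq p+2}F(w_{pq}).\label{down}
\end{gather}
In \eqref{up} the indices are ascents, $C_w$ has components $c_p$, and $z\in F(w_{pq})$ is sent to the family having $c_qz$ in place $p$ and $-c_pz$ in place $q$. In \eqref{down} the indices are descents, $E_w$ has components $e_p$, and $(y_p)$ is sent to $(e_qy_p-e_py_q)$.

\begin{definition}
The functor $F$ is \dtext{regular} if \eqref{up} and \eqref{down} are exact in the middle for every closed word $w$.
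\end{definition}

\begin{proposition}\label{extend}
If $F_A$ and $F_B$ are regular and $\dim F_A(w)=\dim F_B(w)$ for all closed words $w$, then there is a natural isomorphism $\theta:F_B\to F_A$ satisfying \eqref{start}.
\end{proposition}

\begin{proof}
We first record a fact of linear algebra. Let $L\xrightarrow{C}V\xrightarrow{E}M$ and $L\xrightarrow{C'}V'\xrightarrow{E'}M$ be linear maps with
\[
\Ker C=\Ker C',\quad\im E=\im E',\quad EC=E'C',\quad\dim V=\dim V'<\infty.
\]
Then there is a bijection $\phi:V'\to V$ with $\phi C'=C$ and $E\phi=E'$. Indeed, the first equation defines $\phi$ on $\im C'$. Choose a basis of a complement of $\im EC$ in $\im E$, lift it to $V'$ and to $V$, and let $\phi$ match the lifts. Now $\phi$ is a bijection $V_1'\to V_1$ between subspaces with $V'=V_1'+\Ker E'$ and $V=V_1+\Ker E$. Extend it by any bijection between complements chosen inside these kernels.

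We construct $\theta_w$ by induction on the length of $w$, so that $\theta$ commutes with all $c_p$ and $e_p$ between the words already treated. Use the maps $\theta_{w_p}$ to identify the sources of $C_w$, and the targets of $E_w$, for the two functors. By regularity and the induction hypothesis, the two maps $C_w$ then have the same kernel and the two maps $E_w$ have the same image. By \eqref{rel}, the two composites $E_wC_w$ agree. The fact above provides $\theta_w$.

For $w=a$ the only requirement is $\theta_a(1)=1$, so we may take $\theta_a=\id$. For $w=aa$ the requirements are that $\theta_{aa}$ be normalized and that $\mu_A\theta_{aa}=\mu_B$, so we may take $\theta_{aa}=T$.
\end{proof}

\begin{theorem}\label{bialg}
Every bijective pseudotwistor for a finite dimensional algebra is induced by a 2-cocycle on a bialgebra.
\end{theorem}

\begin{proof}
Take $I=\{0,1\}$. The closed words are the powers $a^m$, and $F_A(a^m)=A^{\ot m}$. By Lemma \ref{cocycle} and Proposition \ref{extend}, it suffices to show that $F_A$ is regular for every $A$.

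The maps $c_p$ insert a factor $1$. If we choose a basis of $A$ containing $1$, then $C_w$ takes basis tensors to basis tensors. Its kernel is spanned by differences of two basis tensors with the same image, and these come from the first term of \eqref{up}.

For \eqref{down} we use Moore's argument for simplicial groups. Let $\mu_i$ multiply the factors $i$ and $i+1$. We are given $y_1,\dots,y_{m-1}\in A^{\ot(m-1)}$ with $\mu_iy_l=\mu_{l-1}y_i$ for $i<l$. Suppose that $y_1=\dots=y_{l-1}=0$, and let $z$ be obtained from $y_l$ by inserting $1$ after the $l$-th factor. Then $\mu_lz=y_l$ and $\mu_iz=0$ for $i<l$, so subtracting $E_w(z)$ makes $y_1,\dots,y_l$ vanish. By induction the family lies in $\im E_w$.
\end{proof}

The bialgebra obtained here is the universal one coacting on $A$, studied in \cite{tambara}.

\section{Hopf twists of self-injective algebras}

We can now state the main result. Its proof occupies this section and the next.

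\begin{theorem}\label{main}
Let $A$ be a finite dimensional self-injective algebra over a field and $T$ a bijective pseudotwistor for $A$. The following are equivalent:

\noindent\textbf{(i)} $T$ is induced by a 2-cocycle on a Hopf algebra;

\noindent\textbf{(ii)} $A^T$ is self-injective and $d_r(A^T)=d_r(A)$ for all $r\geq 0$.

\noindent If they hold, the Hopf algebra can be chosen with bijective antipode.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is a special case of the next statement. Self-injectivity as a property internal to a tensor category is studied, for finite tensor categories, in \cite{shimizu}.

\begin{proposition}\label{nec}
Let $B$ be a Hopf twist of a finite dimensional algebra $A$. Then $d_r(B)=d_r(A)$ for all $r$, and $B$ is self-injective if and only if $A$ is.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the category of finite dimensional left comodules over the Hopf algebra in question. The forgetful functor is exact and faithful. It carries two monoidal structures, the trivial one and the one given by the cocycle, and they send the algebra $A$ of $\mathcal C$ to $A$ and to $B$ respectively. Let $\Phi$ be either of these monoidal functors, and put $\Lambda=\Phi(A)$.

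Every $V\in\mathcal C$ has a dual $V^*$, with evaluation $V\ot V^*\to k$ and coevaluation $k\to V^*\ot V$, and $V\mapsto V^{**}$ is a monoidal functor. Write $A^{(i)}$ for the $i$-fold dual of $A$. Then $A^{(2i)}$ is an algebra in $\mathcal C$, and transposing its multiplication makes $A^{(2i+1)}$ an $A^{(2i)}$-$A^{(2i+2)}$-bimodule. Since $\Phi$ preserves duals, it sends these to the algebra $\Lambda$ and the bimodule $D\Lambda$. Since $\Phi$ is exact, it sends the comodule
\[
A^{(1)}\ot_{A^{(2)}}A^{(3)}\ot_{A^{(4)}}\dots\ot_{A^{(2r-2)}}A^{(2r-1)}
\]
to the $r$-th tensor power of $D\Lambda$ over $\Lambda$. So $d_r(\Lambda)$ is the dimension of this comodule, for either choice of $\Phi$.

For left $A$-modules $M,N$ in $\mathcal C$, let $[M,N]$ be the equalizer of the two morphisms $M^*\ot N\to M^*\ot A^*\ot N$ defined by the actions on $M$ and on $N$. Then $\Phi[M,N]=\Hom_\Lambda(\Phi M,\Phi N)$. The action on $M$ gives a morphism $\alpha:[M,A]\ot M\to[M,M]$, which $\Phi$ sends to the canonical map
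\[
\Hom_\Lambda(\Phi M,\Lambda)\ot\Phi M\to\Hom_\Lambda(\Phi M,\Phi M).
\]
By the dual basis lemma, this map is onto if and only if $\Phi M$ is projective. Taking $M=A^{(1)}$, we see that $\Lambda$ is self-injective if and only if $\alpha$ is an epimorphism in $\mathcal C$. This condition does not involve $\Phi$.
\end{proof}

Let now $A$ be self-injective of dimension $n$. For $r\in\Z$ put
\[
X_{2r}=\nu^r(A),\qquad X_{2r+1}=\Hom_A(X_{2r},A),
\]
and fix isomorphisms $X_{2r+2}\cong DX_{2r+1}$. All these modules are projective. Dual bases and evaluations give the maps $\eta_j$ and $\eps_j$, so we obtain $F_A$ on $\W_\Z$. Since $X_{2r}\ot_AX_{2s+1}\cong\Hom_A(\nu^sA,\nu^rA)$ and $\nu$ is an equivalence, we have
\begin{equation}\label{dims}
\dim X_{2r}\ot_AX_{2s+1}=
\begin{cases}d_{r-s}(A)&\text{if }r\geq s,\\ d_{s-r+1}(A)&\text{if }r<s.\end{cases}
\end{equation}
Thus the numbers $d_r(A)$ determine $\dim F_A(w)$ for all closed $w$.

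Let $m_1,\dots,m_\ell$ be the multiplicities of the indecomposable projectives in $A$. Their multiplicities in any $X_j$ form a permutation of these numbers. Put $\rho=1$ if $A$ is Frobenius (then all $X_j$ are free of rank one), and $\rho=\max m_i$ otherwise. For every finite dimensional right module $N$ we get
\begin{equation}\label{rho}
\dim N\ot_AX_j\leq\rho\,\dim N\ot_AX_{j'}\qquad(j,j'\text{ odd}).
\end{equation}
If $A$ is not Frobenius, the $m_i$ are not all equal and $A$ is not semisimple. Then $\rho\geq2$ and $n\geq\sum m_i^2+1\geq\rho^2+2\geq2\rho+2$. Consequently:
\begin{equation}\label{small}
\text{if }n\geq4\text{ then }n\geq2\rho+2;\qquad\text{if }n\leq3\text{ then $A$ is Frobenius.}
\end{equation}

The following lemma is the heart of the proof. Fix $s\in\Z$ and write $Y_t=X_{s+t-1}$. Let $R_t\in\{k,A\}$ be the ring acting on the left of $Y_{t+1}$, and let $M_0$ be any finite dimensional right $R_0$-module. Starting from $M_{-1}=0$ and $f_0=0$, define for $t\geq0$ right $R_t$-modules $M_t$ and maps $f_t:M_{t-1}\to M_tY_{t+1}$ as follows. We let $M_{t+1}=\Coker f_t$, with projection $\pi_{t+1}:M_tY_{t+1}\to M_{t+1}$, and we let $f_{t+1}$ be the composite
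\[
M_t\xrightarrow{\ M_t\eta\ }M_tY_{t+1}Y_{t+2}\xrightarrow{\ \pi_{t+1}Y_{t+2}\ }M_{t+1}Y_{t+2}.
\]

\begin{lemma}\label{inj}
If $n\geq4$, all the maps $f_t$ are injective.
\end{lemma}

\begin{proof}
For a finite dimensional right $R_t$-module $N$ put
\[
|N|_t=\dim N\ \text{ if }R_t=k,\qquad|N|_t=\tfrac12\dim N\ot_AY_{t+1}\ \text{ if }R_t=A.
\]
As $Y_{t+1}$ is a projective generator, $|\cdot|_t$ is additive on short exact sequences and vanishes only on the zero module. For a submodule $N\subseteq M_t$ we may regard $NY_{t+1}$ as a submodule of $M_tY_{t+1}$, and we put $N^-=f_t^{-1}(NY_{t+1})\subseteq M_{t-1}$. We prove the stronger statement
\begin{equation}\label{expand}
|N^-|_{t-1}\leq|N|_t\qquad\text{for all submodules }N\subseteq M_t.
\end{equation}
For $N=0$ this says that $f_t$ is injective.

The case $t=0$ is trivial. Assume \eqref{expand} for $t$, let $N\subseteq M_{t+1}$, and put $L=N^-\subseteq M_t$. A zigzag identity gives $\pi_{t+1}=(M_{t+1}\eps)(f_{t+1}Y_{t+1})$, so $\pi_{t+1}$ maps $LY_{t+1}$ into $N$. The kernel of this restriction is $LY_{t+1}\cap\im f_t=f_t(L^-)\cong L^-$. Hence
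\[
|N|_{t+1}\geq|LY_{t+1}|_{t+1}-|L^-|_{t+1}.
\]
If $R_t=A$, then $|LY_{t+1}|_{t+1}=2|L|_t$ and $|L^-|_{t+1}=|L^-|_{t-1}\leq|L|_t$, so $|N|_{t+1}\geq|L|_t$.

If $R_t=k$, then $\dim Y_{t+1}\ot_AY_{t+2}=n$ by \eqref{dims}, so $|LY_{t+1}|_{t+1}=\frac n2|L|_t$. By \eqref{rho} and the induction hypothesis, $|L^-|_{t+1}\leq\rho|L^-|_{t-1}\leq\rho|L|_t$. Therefore $|N|_{t+1}\geq(\frac n2-\rho)|L|_t\geq|L|_t$ by \eqref{small}.
\end{proof}

\begin{proposition}\label{regular}
If $A$ is self-injective of dimension at least $4$, the functor $F_A$ on $\W_\Z$ is regular.
\end{proposition}

\begin{proof}
The complex \eqref{up} makes sense for all words, closed or not. We prove its exactness by induction on the length, and write $Q(w)=\Coker C_w$. Let $w=(j_1,\dots,j_m)$, and let $w'$ and $w''$ be obtained by deleting the last letter and the last two letters.

If $m-1$ is not an ascent, the complex for $w$ is the complex for $w'$ tensored with the flat module $X_{j_m}$. It is therefore exact, and $Q(w)=Q(w')X_{j_m}$.

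Suppose that $m-1$ is an ascent. Then $c_{m-1}$ induces a map
\[
f:Q(w'')\to Q(w')X_{j_m}
\]
with cokernel $Q(w)$. Write $w$ as the concatenation of a word $v$ and a final segment $(s,s+1,\dots,j_m)$, the latter being as long as possible. Apply the construction preceding Lemma \ref{inj} to $M_0=Q(v)$. By the two descriptions of $Q$ just given, we get successively $M_t=Q(v,s,\dots,s+t-1)$, and $f$ is one of the maps $f_t$. So $f$ is injective.

Let $(y_p)\in\Ker C_w$. The class of $y_{m-1}$ in $Q(w'')$ is killed by $f$, hence $y_{m-1}=\sum c_pz_p$, where $p$ runs over the ascents with $p\leq m-3$ and $z_p\in F_A(w_{p,m-1})$. Adding the image of $(z_p)$ under the first map of \eqref{up}, we may assume that $y_{m-1}=0$. Then $(y_p)$ lies in the kernel of $C_{w'}X_{j_m}$. By induction and flatness it comes from the first term of \eqref{up}.

It remains to treat \eqref{down}. For a closed word $w$ let $w^\vee=(j_m+1,\dots,j_1+1)$. Being monoidal, $F_A$ identifies $DF_A(w)$ with $F_A(w^\vee)$, compatibly with transposition. The descents of $w$ correspond to the ascents of $w^\vee$, and by a zigzag identity the transpose of $\eps_j$ is $\eta_{j+1}$. So, up to signs, \eqref{down} for $w$ is the linear dual of \eqref{up} for $w^\vee$, and it is exact.
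\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nec}, (i) implies (ii). Assume (ii) and put $B=A^T$. By Theorem \ref{tannaka}, $\mathrm{coend}(F_A)$ for $I=\Z$ is a Hopf algebra with bijective antipode. By Lemma \ref{cocycle} we only need a natural isomorphism $F_B\to F_A$ satisfying \eqref{start}. If $n\geq4$, it exists by \eqref{dims} and Propositions \ref{regular} and \ref{extend}. If $n\leq3$, both algebras are Frobenius by \eqref{small}, and it exists by Proposition \ref{frob} below.
\end{proof}

\section{The case of Frobenius algebras}

Here we give a second construction of $\theta$, which works for Frobenius algebras of any dimension. The idea is to find an isomorphism between multiples of $F_B$ and $F_A$, and then to cancel. It plays the role of the finite dimensional representations of linking algebras used in \cite{behy}. Throughout this section $I=\Z$.

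\begin{lemma}\label{generic}
Let $A$, $B$ be Frobenius algebras of dimension $n$, let $h\geq1$ and $V=k^{nh}$. After extending scalars to a suitable field $K$, there is a natural isomorphism $\beta_w:F_B(w)\ot V\to V\ot F_A(w)$.
\end{lemma}

\begin{proof}
Consider the $B$-$A$-bimodule $M=(B\ot A)^h$. Let $L_j$ be the space of
\begin{align*}
&\text{right $A$-linear maps }X_j^B\ot_BM\to V\ot X_j^A&&(j\text{ even}),\\
&\text{left $B$-linear maps }X_j^B\ot V\to M\ot_AX_j^A&&(j\text{ odd}).
\end{align*}
We write both as $X_j^BZ\to ZX_j^A$, where each $Z$ stands for $M$ or $V$ according to its place. Source and target are free modules of rank $nh$, so the invertible elements form a nonempty Zariski open subset of $L_j$. For a module map $\gamma:ZX_j^A\to X_j^BZ$, define its mate
\[
\gamma^\sharp=(\eps_j^BZX_{j+1}^A)(X_{j+1}^B\gamma X_{j+1}^A)(X_{j+1}^BZ\eta_j^A)\in L_{j+1}.
\]
By the zigzag identities, $\gamma\mapsto\gamma^\sharp$ is a linear bijection onto $L_{j+1}$. Hence $\beta\mapsto(\beta^{-1})^\sharp$ is a birational map from $L_j$ to $L_{j+1}$, defined over $k$.

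Let $K$ be the function field of the affine space $L_0$, and $\beta_0\in K\ot L_0$ its generic point. Applying these birational maps and their inverses, we obtain generic points $\beta_j\in K\ot L_j$ for all $j\in\Z$. They are invertible and satisfy $\beta_{j+1}=(\beta_j^{-1})^\sharp$. By the zigzag identities, this gives
\begin{equation}\label{half}
\begin{aligned}
(\beta_jX_{j+1}^A)(X_j^B\beta_{j+1})(\eta_j^BZ)&=Z\eta_j^A,\\
(Z\eps_j^A)(\beta_{j+1}X_j^A)(X_{j+1}^B\beta_j)&=\eps_j^BZ.
\end{aligned}
\end{equation}
For $w=(j_1,\dots,j_m)$, define $\beta_w$ by moving $Z$ from right to left by means of $\beta_{j_m},\dots,\beta_{j_1}$. The relations \eqref{half} say that the $\beta_w$ commute with all $c_p$ and $e_p$.
\end{proof}

Exhaust the closed words by finite sets $S_1\subset S_2\subset\cdots$, with $S_1=\{\emptyset,a,aa\}$. For functors $G,F$ from $\W_\Z$ to finite dimensional vector spaces, let $\Hom_l(G,F)$ be the space of families $(\theta_w:G(w)\to F(w))_{w\in S_l}$ commuting with the $c_p$ and $e_p$ between words of $S_l$. This is a space of morphisms between representations of a finite quiver, and its formation commutes with extension of scalars. The images of $\Hom_{l'}(G,F)$ in $\Hom_l(G,F)$ decrease with $l'$, so they stabilize at a subspace $\Hom_l'(G,F)$. The restriction maps $\Hom'_{l+1}(G,F)\to\Hom'_l(G,F)$ are surjective.

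\begin{lemma}\label{cancel}
Suppose that $(K\ot G)^{\oplus N}\cong(K\ot F)^{\oplus N}$ for some field extension $K$ and some $N\geq1$. Then $\Hom_1'(G,F)$ contains an invertible family, and each such family extends to a natural isomorphism $G\to F$.
\end{lemma}

\begin{proof}
By the Noether--Deuring and Krull--Schmidt theorems \cite[\S19]{lam}, every $\Hom_l(G,F)$ contains an invertible family. Hence so does every $\Hom'_l(G,F)$.

Fix $l$, and choose an invertible $\phi\in\Hom_{l'}(G,F)$ with $l'$ large. Composition with $\phi$ identifies the restriction $\Hom'_{l+1}(G,F)\to\Hom'_l(G,F)$ with the surjective algebra map $\Hom'_{l+1}(G,G)\to\Hom'_l(G,G)$. Invertible families correspond to units, because these algebras are finite dimensional. A surjection of finite dimensional algebras is surjective on units. So every invertible family in $\Hom'_l(G,F)$ lifts to one in $\Hom'_{l+1}(G,F)$, and we conclude by induction on $l$.
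\end{proof}

\begin{proposition}\label{frob}
If $A$ and $B=A^T$ are Frobenius and $T$ is bijective, there is a natural isomorphism $\theta:F_B\to F_A$ satisfying \eqref{start}.
\end{proposition}

\begin{proof}
The family \eqref{start} is an invertible element of $\Hom_1(F_B,F_A)$. In view of Lemmas \ref{generic} and \ref{cancel}, it suffices to prove that $\Hom_1'(F_B,F_A)=\Hom_1(F_B,F_A)$. The same lemmas show that $F_A\cong F_{k^n}\cong F_B$. So in proving this equality we may assume that $A=B=k^n$, with primitive idempotents $x_1,\dots,x_n$.

In a family belonging to $\Hom_1$, the scalar $\theta_\emptyset$ determines $\theta_a(1)$. The map $\theta_a$ determines $\theta_{aa}$ on $1\ot A+A\ot1$, which has codimension $(n-1)^2$, and determines it everywhere modulo $\Ker\mu$, which has dimension $n(n-1)$. Therefore
\[
\dim\Hom_1\leq\delta:=1+n(n-1)+n(n-1)^3.
\]

Now apply Lemma \ref{generic}, with $h$ to be chosen. An invertible element $\beta_0$ of $L_0$ consists of $n$ bijections $\bigoplus_ix_iMx_l\to V$, one for each $l$. These give $n$ decompositions of $V$ into $n$ subspaces of dimension $h$, and any such decompositions can occur. Let $p_{1l},\dots,p_{nl}$ be the projections of the $l$-th decomposition. By \eqref{half}, $\beta_1(b\ot v)=b\,\beta_0^{-1}(v\ot1)$, whence
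\[
\beta_a(x_i\ot v)=\sum_lp_{il}v\ot x_l,\qquad
\beta_{aa}(x_i\ot x_{i'}\ot v)=\sum_{l,l'}p_{il}p_{i'l'}v\ot x_l\ot x_{l'}.
\]
Take $\beta_0$ generic. Applying a linear functional $\xi$ on $\mathrm{End}_K(K\ot V)$ to the $V$-part of $\beta$ gives a natural endomorphism of $K\ot F_A$. Its restriction to $S_1$ lies in $K\ot\Hom_1'$ and has the matrix entries $\xi(1)$, $\xi(p_{il})$, $\xi(p_{il}p_{i'l'})$. Thus $\dim\Hom_1'\geq\delta$ provided that the $\delta$ operators
\begin{equation}\label{ops}
1,\qquad p_{il}\ \ (i<n),\qquad p_{il}p_{i'l'}\ \ (i,i'<n,\ l\neq l')
\end{equation}
are linearly independent. This is an open condition on $\beta_0$, so it is enough to exhibit one choice of decompositions satisfying it.

Let $W$ have a basis of symbols $[\,]$, $[il]$, $[il,i'l']$, indexed as in \eqref{ops}. For $i<n$ define $p_{il}$ on $W$ as follows: it sends $[\,]$ to $[il]$, sends $[i'l']$ to $[il,i'l']$ when $l'\neq l$, fixes the symbols beginning with $il$, and kills all other symbols. For fixed $l$ these are orthogonal idempotents, and we put $p_{nl}=1-\sum_{i<n}p_{il}$. The operators \eqref{ops} send $[\,]$ to the basis of $W$, so they are independent. Finally take $h=\dim W$ and $V=W\oplus W'$ with $\dim W'=(n-1)h$. For each $l$, decompose $W'$ into subspaces of dimensions $h-\mathrm{rank}\,p_{il}$, $1\leq i\leq n$. This extends the $p_{il}$ to projections of rank $h$ on $V$, and the operators \eqref{ops} remain independent.
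\end{proof}

\section{Consequences and examples}

Combining Theorems \ref{converse}(iii) and \ref{main}, we obtain the classification of self-injective algebras up to Hopf twist.

\begin{corollary}\label{class}
Let $A$ be a finite dimensional self-injective algebra. An algebra $B$ is a Hopf twist of $A$ if and only if it is finite dimensional, self-injective, and $d_r(B)=d_r(A)$ for all $r\geq0$.
\end{corollary}

A Frobenius algebra of dimension $n$ has $d_r=n$ for all $r$, and a commutative self-injective algebra is Frobenius because all its multiplicities $m_i$ equal $1$. This gives:

\begin{corollary}
Any two Frobenius algebras of the same dimension are Hopf twists of each other. A commutative algebra of dimension $n$ is a Hopf twist of $k^n$ if and only if it is Frobenius.
\end{corollary}

We end with examples showing that the conditions in these results are needed.

\noindent\textbf{(i)} The algebra $k[x,y]/(x,y)^2$ is obtained from $k^3$ by a 2-cocycle on a bialgebra, by Theorems \ref{converse} and \ref{bialg}. It is not self-injective, so it is not a Hopf twist of $k^3$.

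\noindent\textbf{(ii)} Let $N(m_1,\dots,m_\ell)$ be the algebra with simple modules of dimensions $m_1,\dots,m_\ell$ which is Morita equivalent to the path algebra of an oriented $\ell$-cycle modulo the paths of length two. It is self-injective. With indices modulo $\ell$, its indecomposable projectives satisfy $\dim P_i=m_i+m_{i+1}$ and $\nu P_i=P_{i-1}$. Hence it is Frobenius only when all $m_i$ are equal, and
\[
d_r=\sum_im_i(m_{i-r}+m_{i-r+1}).
\]
For $N(1,2)$ we find $d_r=9$ for all $r$. So $N(1,2)$ is a Hopf twist of $k^9$, and Hopf twists do \emph{not} preserve the Frobenius property. For $N(1,1,2)$ we find $d_0=11$ and $d_2=10$. This self-injective algebra is therefore not a Hopf twist of any Frobenius algebra.

\noindent\textbf{(iii)} Outside the self-injective case, the invariants of Proposition \ref{nec} are not complete. In the proof of that proposition, the bar complex with terms $A^{(1)}\ot(A^{(2)})^{\ot i}\ot A^{(3)}$ lies in $\mathcal C$. Hence Hopf twists also preserve
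\[
\dim\mathrm{Tor}_1^A(DA,DA)=\dim\mathrm{Ext}_A^1(DA,A).
\]
Consider the path algebras of the quiver $1\to2\leftarrow3$ and of the quiver with two vertices and three parallel arrows. Both are hereditary of dimension $5$ and have no nonzero projective-injective module. So $\Hom_A(DA,A)=0$ and $d_r=0$ for $r\geq2$ in both cases. However, the Euler form gives $\dim\mathrm{Ext}^1_A(DA,A)=5$ for the first and $40$ for the second.

\noindent\textbf{(iv)} Theorem \ref{bialg} fails in infinite dimension. Suppose that $T$ is induced by a 2-cocycle, and let $V\subseteq A$ be a finite dimensional subcomodule containing $1$. Then $T$ maps $V^m\ot V$ bijectively onto itself, so $V$ has the same powers in $A$ and in $A^T$. Every finite subset of $A$ lies in such a $V$, so the two algebras have the same Gelfand--Kirillov dimension. By Theorem \ref{converse} there is a bijective pseudotwistor for $k[x]$ with $k[x]^T\cong k[x,y]$, and it is induced by no 2-cocycle.

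\end{document}
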